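\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}

\title{Simple multigerms of curves\\ in every dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the simple multigerms of curves with any number of components,
in a space of any fixed dimension $n\ge2$, over an algebraically closed field
of any characteristic. Kolgushkin and Sadykov treated the stably simple
complex ones. Every simple multigerm turns out to be stably simple, except for
six types of plane curves in characteristics $5$, $7$ and $11$.
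\end{abstract}

\section{Introduction}

Over the complex numbers, the simple irreducible curves were found by Bruce
and Gaffney~\cite{BG} in the plane and by Gibson and Hobbs~\cite{GH} in
$3$-space. Arnold~\cite{Arn} listed the stably simple irreducible curves, and
Kolgushkin and Sadykov~\cite{KS} the reducible ones. Zhitomirskii~\cite{Zh}
and Stevens~\cite{St} studied a more restrictive notion, in which the number
of components may change; for that notion Stevens proved that simplicity
implies stable simplicity. In positive characteristic, irreducible curves were
studied by Mehmood and Pfister~\cite{MP} and Nguyen~\cite{Ng} in the plane,
and by Javed and Pfister~\cite{JP} in $3$-space.

We solve the problem with no restriction on the number of components or on the
characteristic, and with no stabilisation. The answer is an explicit necessary
and sufficient criterion. The proofs produce normal forms, but we do not
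tabulate an irredundant list of them.

Let $K$ be an algebraically closed field of characteristic $p\ge0$, and let
$\OO=K[[t_1]]\oplus\dots\oplus K[[t_r]]$. For a vector $a=(a_1,\dots,a_r)$ put
$|a|=\sum a_i$ and $t^a=(t_1^{a_1},\dots,t_r^{a_r})$. An integer $k$ also
denotes the vector $(k,\dots,k)$.

\begin{definition}
A multigerm in $K^n$ with $r$ components is an $n$-tuple
$F=(x_1,\dots,x_n)$ of elements of $t\OO$. Multigerms are equivalent if they
differ by formal changes of the co-ordinates in $K^n$ and of the parameters
$t_i$.
\end{definition}

\begin{definition}
$F$ is simple if it has a neighbourhood, in the topology induced by the
Zariski topologies of the jet spaces, that meets finitely many equivalence
classes. It is stably simple if $(F,0,\dots,0)$ is simple in $K^N$ for all
$N\ge n$.
\end{definition}

Let $R=K[[x_1,\dots,x_n]]\subset\OO$ be the ring of $F$ and $\mm$ its maximal
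ideal. The {\em genus} is $g=\dim t\OO/\mm=\delta-r+1$. We always assume
$n\ge2$ and $g<\infty$. (A multigerm with $g=\infty$ has neighbours of
arbitrarily large finite genus, so it is not simple.) For $K={\mathbb C}$ our
proofs work equally in the usual topology, and by finite determinacy they
apply to analytic germs.

\section{Statement of the classification}

The {\em multiplicity} of $F$ is the vector of the multiplicities of its
components. A {\em sub-multigerm} consists of some or all of the components.
Put
$$h(a)=\dim\ \mm/(\mm\cap t^{a+1}\OO);$$
this is the number of independent $a$-jets in $\mm$. Call a vector $m$ of
positive integers {\em degenerate} if $m=(1,\dots,1)$ or if $p>0$ divides some
$m_i$. A smooth component is {\em transversal} if its tangent differs from the
tangents of all the other components.

\begin{theorem}\label{main}
A multigerm $F$ in $K^n$ is simple if and only if it satisfies none of the
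conditions listed below, for any order of its components.
\end{theorem}

\begin{center}\large\bf 1 Conditions on jets\end{center}

Such a condition holds if some sub-multigerm of $F$ has multiplicity $\ge m$
and its function $h$ satisfies the stated inequalities.

\smallskip\noindent{\bf 1.1}\quad
$|m|\ge5$, or $|m|=4$ and $m$ is degenerate; \ $h(2m-1)\le|m|-2$.

\smallskip\noindent{\bf 1.2}\quad
$|m|=4$, or $|m|=3$ and $m$ is degenerate; \ $h(2m-1)\le1$,
$h(3m-1)\le|m|$.

\smallskip\noindent{\bf 1.3}\quad
$m=(2,2)$; \ $h(2,2)\le1$, $h(3,3)\le2$.

\smallskip\noindent{\bf 1.4}\quad
$p=2$ and $m=(4)$, $(1,4)$, $(2,2)$ or $(1,2,2)$; \ $h(2m-1)\le|m|-1$.

\smallskip\noindent{\bf 1.5}\quad
$(p,m,a)=(3,(2,2),(2,2))$, $(5,(1,3),(1,4))$ or $(7,(4),(6))$; \
$h(a)\le1$, $h(a+m)\le4$.

\begin{center}\large\bf 2 Further conditions in positive characteristic
\end{center}

These concern $F$ itself, and the multiplicities are exact.

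\smallskip\noindent{\bf 2.1}\quad
$F=C$, or $F=C\cup\ell$ with $\ell$ smooth and transversal, where $C$ and $p$
are as in the table. Let $S$ be the ring of the monomial curve shown.
$$\begin{array}{cclc}
\mbox{multiplicity of }C&p&\mbox{monomial curve}&g(S)\\ \hline
(1,2)&\ge3&((s,0,0),(t^2,t^6,t^{p+6}))&(p+9)/2\\
(3)&\ge5&(t^3,t^{p+9},t^{2p+9})&p+5\\
(3)&2&(t^3,t^8,t^{10})&5
\end{array}$$
Let $I$ be $\mm$ if $F=C$, and the ideal of functions vanishing on $\ell$
otherwise; we view $I$ in the ring $R_C$ of $C$. For odd $p$ the condition is:
$I\subset S$ in suitable parameters, and $g(F)\ge g(S)+2$ if $F=C$,
$g(F)\ge g(S)+1$ if $F=C\cup\ell$. For $p=2$ it is: $R_C\subset S$ in suitable
parameters, and $g(F)\ge7$.

\smallskip\noindent{\bf 2.2}\quad
$n\ge3$, and either $p=7$, $F$ has multiplicity $(1,3)$, $h(1,4)\le1$,
$g\ge6$; or $p=5$, $F$ has multiplicity $(4)$, $h(6)\le1$, $g\ge7$.

\smallskip\noindent{\bf 2.3}\quad
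$p\ge5$ and $F$ has multiplicity $(4)$. Choose $t$ with $t^4\in R$, and let
$b$ be the least odd exponent occurring in elements of $R$. The condition is
$b\ge\beta$, $h(l)\le k$, where
$$\begin{array}{c|ccccc}
&p=5&p=7&p=11,\ n=2&p=11,\ n\ge3&p\ge13\\ \hline
\beta&9&13&17&9&p-6\\
l&11&17&21&13&p-4\\
k&4&7&9&6&(p-7)/2
\end{array}$$

\begin{theorem}\label{stable}
The multigerms that are simple but not stably simple are exactly the following
curves in $K^2$:
\begin{enumerate}
\item for $p=5$, the irreducible curves with semigroup $\la4,7\ra$;
\item for $p=7$, the unions of a curve with semigroup $\la3,5\ra$ and a smooth
curve meeting it with intersection number $5$;
\item for $p=11$, the irreducible curves with semigroup $\la4,6,c\ra$,
$c=15,17,19,21$.
\end{enumerate}
\end{theorem}

For $p=0$ only 1.1--1.3 remain, and the stable classification of~\cite{Arn,KS}
is also the classification in each fixed dimension. This does not extend to
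higher modality: $(t^5,t^7)$ is unimodal in the plane but not in
$3$-space~\cite{GMP}.

For irreducible plane curves and $p=2,3$, Theorem~\ref{main} gives the same
simple types as~\cite{Ng}. For $p\ge5$ it disagrees with Table~1 in the arXiv
version of~\cite{Ng}, which retains the whole series of multiplicity $3$ and
the whole series $\la4,6,c\ra$. It also disagrees with the statement, reported
in~\cite{GMP}, that the list of~\cite{GH} persists for $p>13$. Indeed, by
Lemma~\ref{inv} the curves
$$(t^3,\ t^{p+9}+t^{2p+9}+\alpha t^{2p+12}),\qquad\alpha\in K,$$
are pairwise inequivalent for every $p\ge5$. To our recollection, bounds of
this kind depending on $p$ first appear, for plane curves, in~\cite{MP}. We
have not compared our conditions with the tables of~\cite{MP,JP}, and we use
none of these classifications.

\section{The methods of classification}

Two multigerms in $K^n$ are equivalent exactly when a change of parameters
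carries one ring to the other. A sub-multigerm of a simple multigerm is
simple. The numbers $h(a)$ are ranks, so they are lower semicontinuous.

The genus is upper semicontinuous. To see this, recall that a ring of
codimension $\le\delta$ in $\OO$ contains $t^N\OO$ for $N=2\delta+1$. If $F'$
is near $F$, this applies to $R'+t^{2N}\OO$, and successive approximation
gives $R'\supset t^N\OO$.

Let $F$ have multiplicity $m$. Call $x\in\mm$ {\em minimal} if it has order
$m_i$ on the $i$-th component for all $i$. By Nakayama's lemma, a
$K[[x]]$-submodule of $t^a\OO$ that maps onto $t^a\OO/t^{a+m}\OO$ equals
$t^a\OO$; we use this without comment. If $p$ divides no $m_i$, a minimal $x$
determines parameters with $x=t^m$, up to roots of unity. An equivalence
between rings containing $t^m$ then amounts to a change of the minimal element.

\begin{lemma}\label{fam}
Let an irreducible variety $X$ parametrise subspaces $V\subset t\OO$ of fixed
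codimension that contain a fixed $t^N\OO$. Let $Y$ be the space of pairs
$(V,F)$ with $F\in V^n$. If no equivalence class of multigerms is dense in
$Y$, then no multigerm with co-ordinates in one of the $V$ is simple.
\end{lemma}

\begin{proof}
At each sufficiently high jet level $Y$ is a vector bundle over $X$, so $Y$ is
irreducible. If finitely many classes covered a non-empty open subset, one of
them would be dense.
\end{proof}

Let $\Omega$ be the open set of multigerms satisfying none of 1.1--1.5. Call a
set of multigerms {\em discrete} if it meets finitely many classes for each
$r$ and $g$. We shall prove three assertions:
\begin{itemize}
\item[(A)] each condition of the list excludes simplicity;
\item[(B)] each of 2.1--2.3 defines a closed subset of $\Omega$;
\item[(C)] the set of multigerms satisfying no condition is discrete.
\end{itemize}
By (B) the last set is open. Since $g$ is locally bounded,
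Theorem~\ref{main} follows.

Conditions 1.1--1.3 put the dimension counts of~\cite{KS} in a uniform shape;
compare also the confining curves of~\cite{St}. For plane curves the case
$p=7$ of 1.5 is in~\cite{Ng}. Our removal of coefficients by a change of the
minimal element follows Zariski~\cite{Za}. The only classification we use is
that of double points: in any characteristic there are finitely many reduced
curve singularities of multiplicity $2$ with given $\delta$~\cite{GK}.

\part{Restrictions on jets and multigerms of small corank}

\section{Multigerms with non-simple jets}

In the next two lemmas we may assume that the sub-multigerm in question is $F$
itself. Put $e=|m|$ and $W=t^m\OO/t^{2m}\OO$. Changes of parameters act on $W$
and on $t^{2m}\OO/t^{3m}\OO$ through their $m$-jets, which form a group of
dimension $e$. If $m$ is degenerate, a one-dimensional subgroup fixes all
subspaces of both spaces: the homotheties if $m=1$, and the changes
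$t_i\mapsto t_i+\gamma t_i^{m_i}$ if $p\mid m_i$. Hence orbits of subspaces,
and of pairs of subspaces, satisfy
$$\dim\le e,\qquad\mbox{and}\quad\dim\le e-1\ \mbox{ if $m$ is degenerate}.
\eqno(1)$$

\begin{lemma}\label{ns1}
A multigerm satisfying $1.1$, $1.3$ or $1.4$ is not simple.
\end{lemma}

\begin{proof}
The image of $\mm$ in $W$ is spanned by the co-ordinates of $F$. We apply
Lemma~\ref{fam} to preimages of subspaces of $W$.

For 1.1 take all subspaces of dimension $e-2$. A generic $F$ spans a generic
subspace of dimension $\min(n,e-2)$. These form a variety of dimension at
least $2(e-2)$, which exceeds the bound (1).

For 1.3 take the irreducible variety of planes meeting $Kt_1^3+Kt_2^3$
non-trivially. A generic one has a basis
$(a_1t_1^2+\dots,\,a_2t_2^2+\dots)$, $(b_1t_1^3,b_2t_2^3)$, and
$(a_1/a_2)^3(b_2/b_1)^2$ is invariant.

For 1.4 we may assume $n\ge e-1$, since otherwise 1.1 holds. Take all
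hyperplanes $\ker\omega$. If $m=(2,2)$ or $(1,2,2)$, the group acts on $W$
through a torus of dimension $r<e-1$. If $m=(4)$ or $(1,4)$, then
$t^4,t^6,t^7$ are eigenvectors of the group, and
$\omega(t^4)\omega(t^7)^2/\omega(t^6)^3$ is invariant.
\end{proof}

\begin{lemma}\label{ns2}
A multigerm satisfying $1.2$ or $1.5$ is not simple.
\end{lemma}

\begin{proof}
Put $a=2m-1$ in case 1.2. Both conditions now read $h(a)\le1$,
$h(a+m)\le e$. Work modulo $t^{a+m+1}\OO$, and let $U$ be the $e$-dimensional
image of $t^{a+1}\OO$. For $x\in t^m\OO$ we have $xU=0$ and $x^2\in U$. Put
$$X=\{(x,\omega):\ x\in t^m\OO,\ 0\ne\omega\in U^*,\ \omega(x^2)=0,\
x\notin\ker\omega\}$$
and $V=Kx+\ker\omega$. The image of $\mm$ lies in some $V$. Indeed, if
$h(a)=1$, take $x\in\mm\setminus U$ and $\omega$ vanishing on $\mm\cap U$; if
$h(a)=0$, take $V=U$.

The part of $X$ where $x$ has order exactly $m$ is irreducible. As $X$ is given
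by one equation, any other component would be dense in a hyperplane on which
one leading coefficient of $x$ vanishes. But each such hyperplane contains an
$x$ with $x^2\ne0$, because $a\ge m$, and $a\ge m+2$ when $r=1$. So $X$ is
irreducible.

A generic $F$ generates an algebra $Kx+H$, where $x$ is generic and $H\ni x^2$
is a generic subspace of $U$ of dimension $\min(n,e-1)$. In case 1.2 the pairs
$(Kx\bmod U,H)$ depend on at least $(e-1)+(e-2)$ parameters, which
exceeds~(1).

In case 1.5 normalise $x=t^m$. The line $Kx\bmod U$ is preserved only by the
changes $t_i\mapsto\lambda_it_i(1+O(t_i^{a_i+1-m_i}))$ with all
$\lambda_i^{m_i}$ equal. On each singular component $a_i+1=2m_i-1=p$.
Therefore these changes act on $U$ diagonally, through a one-dimensional
group, while $H/Kx^2$ runs over a projective plane.
\end{proof}

From now on $m$ is the multiplicity of $F$, $e=|m|$, and
$\kappa=e-h(2m-1)$ is called the {\em corank}. A reference such as
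$[1.2;(1,1,1)]$ means that otherwise condition 1.2 would hold with the vector
$(1,1,1)$. Most of these follow from $h(a)\le\sum\max(0,a_i-m_i+1)$.

\begin{lemma}\label{mult}
Let $F\in\Omega$.
\begin{itemize}
\item[\rm(a)] If $\kappa\ge2$, then $e=3$, or $e=4$ and $m$ is non-degenerate.
\item[\rm(b)] All $m_i$ are at most $6$, $5$, $4$ for $r=1$, $r=2$, $r\ge3$
respectively.
\item[\rm(c)] If some $m_i\ge3$ and another component is singular, then
$m=(2,3)$.
\item[\rm(d)] If $p=3$, then all $m_i\le5$, and the semigroup of a component
of multiplicity $5$ contains $6$.
\item[\rm(e)] If $p=2$ and $\kappa\ge1$, then at most one component is
singular, and its multiplicity is at most $3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) is 1.1. For (b) use 1.1 with $(5)$, $(1,4)$, $(1,1,3)$. For (c) use 1.3
and $[1.2;(1,1,1)]$. For (d) use $[1.2;(3)]$.

In (e) we have $m_i\le4$ $[1.4;(4)]$. If $m_i=4$, then $r\le2$
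$[1.1;(1,1,2)]$, so $m=(4)$ or $(1,4)$, and 1.4 holds. Suppose two components
are singular. Both are double $[1.4;(2,2)]$, no third one is singular
$[1.2;(1,1,1)]$, and $r\le3$ $[1.1;(1,1,1,1)]$. Again 1.4 holds.
\end{proof}

\begin{lemma}\label{one}
Let $F\in\Omega$ and $h(2m-1)=1$. Assume that $e=4$, or that $e=3$ and $m$ is
degenerate. Then $\mm=Kx+t^{2m}\OO$, and there are finitely many such classes.
\end{lemma}

\begin{proof}
Since 1.2 fails, $h(3m-1)=e+1$, which gives the formula for $\mm$. If $p$
divides no $m_i$, take $x=t^m$. Otherwise either $p=2$ and
$x=(s,t^2+\alpha t^3)$, or $p=3$ and $x=t^3+\alpha t^4+\alpha't^5$. In the
last case, if $\alpha\ne0$, a change $t\mapsto t+\gamma t^2$ removes
$\alpha'$. The one remaining coefficient is scaled to $0$ or $1$.
\end{proof}

\section{Multigerms of corank at most one}

Let $\omega$ be a functional on $t^m\OO$ vanishing on some $t^N\OO$. On each
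component where $\omega\ne0$, let the {\em top} exponent $j_i$ be the largest
one with $\omega(t_i^{j_i})\ne0$. Call an exponent $l$ on this component
{\em extra} if $m_i\le l<j_i$ and $p\mid l$.

\begin{lemma}\label{func}
In suitable parameters $\omega(t_i^l)=0$ unless $l$ is top or extra. If at
most one of the values at extra exponents is non-zero, then scaling $\omega$
and the parameters makes all non-zero values equal to $1$.
\end{lemma}

\begin{proof}
The change $t\mapsto t+\gamma t^{j-l+1}$ adds $l\gamma\,\omega(t^j)$ to
$\omega(t^l)$ and preserves the values at higher exponents. Use descending
induction on $l$. The scalings act on the remaining non-zero values by
independent characters.
\end{proof}

\begin{lemma}\label{cor1}
The set of $F\in\Omega$ with $\kappa\le1$ is discrete. If such an $F$ has a
component of multiplicity $\ge3$, then $g\le6$ for $r=1$, and $g\le5$ for
$r=2,3$.
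\end{lemma}

\begin{proof}
Put $d=\dim t^m\OO/\mm$, so that $g=e-r+d$. If $\kappa=0$, then
$\mm=t^m\OO$. Let $\kappa=1$, let $x$ be minimal, and let $\omega_1$ be a
functional on $t^m\OO$ with kernel $\mm+t^{2m}\OO$.

{\em The case $d=1$.} Here $\mm=\ker\omega_1$, and the extra exponents lie in
the intervals $[m_i,2m_i-2]$. By Lemma~\ref{mult}(b)--(e) there is at most one
of them in all, so Lemma~\ref{func} applies.

{\em The core.} Let $d\ge2$. The image $H$ of $x^{-1}\mm$ in $\OO/t^m\OO$ is a
hyperplane containing $1$. If $H\cdot H$ spanned the whole algebra, $\mm$
would contain $t^{2m}\OO$. So $H$ is a subalgebra of codimension one, and it
is given by $f_i'(0)=0$ or by $f_i(0)=f_j(0)$. Accordingly $\omega_1$ is
supported on a sub-multigerm $C$, the {\em core}, of one of two types:
\begin{itemize}
\item[(i)] one component of multiplicity $\mu\ge2$, on which $\omega_1$ has
top exponent $\mu+1$;
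\item[(ii)] two tangent components, on which $\omega_1$ has top exponents
$m_i$, $m_j$.
\end{itemize}
A component of multiplicity $\ge3$ belongs to the core. Otherwise, by
Lemma~\ref{mult}(c), the core would have multiplicity $(2)$ or $(1,1)$, which
is excluded by 1.3 and by $[1.2;(1,1,1)]$ respectively. Further, $m\ne(6)$
$[1.1;(5)]$, $m\ne(1,5)$ $[1.1;(1,4)]$, and 1.3 excludes a core of
multiplicity $(2,3)$. So the core is a double point or has multiplicity
$$(3),\ (4),\ (5),\ (1,2),\ (1,3),\ (1,4)\ \mbox{ or }\ (2,2).\eqno(2)$$

Let $C'$ consist of the other components, and put $I=\mm\cap\OO_C$. The ideal
$\mm$ projects onto $t^m\OO_{C'}$, so
$t^m\OO_C/I\cong t^m\OO/\mm$ as $K[[x]]$-modules. Hence $K+I$ is the ring of a
curve with the multiplicity of $C$, of corank one, with the same $d$ and
$\omega_1$. From here on let $x$ be a minimal element of $I$.

{\em Finiteness for $I$.} Double points are covered by~\cite{GK}. In the cases
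(2), take a singular component of $C$, of multiplicity $\mu$. The ideal $I$
has elements congruent modulo $t^{2m}\OO_C$ to $t^{\mu+2}$ and $t^{2\mu-1}$ in
type (i), and to $t^{\mu+1}$ and $t^{2\mu-1}$ in type (ii). Their product lies
in $t^{3m}\OO_C$, but not in the hyperplane $x^2I+t^{4m}\OO_C$. Thus
$I\supset t^{3m}\OO_C$ and $d=2$.

We can therefore write $I=\ker\omega\cap\ker\omega_1$, where
$\omega(xf)=\omega_1(f)$. The top exponents of $\omega$ are $2\mu+1$ in type
(i) and $2m_i,2m_j$ in type (ii).

In type (ii) the equation $\omega(x^2)=0$ fixes the ratio of the leading
coefficients of $x$ up to sign. So $\omega$ leaves at most two possibilities
for $I$. By Lemma~\ref{mult}(e) it has at most one extra exponent, unless
$p=3$ and the core has multiplicity $(2,2)$. That case is excluded by 1.5 if
$F=C$, since then $h(4,4)=4$, and by $[1.2;(1,1,1)]$ otherwise. So
Lemma~\ref{func} applies.

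In type (i) with $p=2$ we have $\mu=3$ and
$K+I=K[[t^3,t^5+\alpha t^7]]$, and $\alpha$ is scaled to $0$ or $1$. Let
$p\ne2$ and $x=t^\mu+\xi t^{\mu+1}+\cdots$. Then
$\omega(t^{2\mu})+2\xi\omega(t^{2\mu+1})=0$, so $\omega$ determines $\xi$, and
hence $I$. By Lemma~\ref{mult}(d) there is at most one extra exponent, unless
$p=\mu$, when $\mu$ and $2\mu$ are both extra. In that case suppose that
$\omega(t^{2\mu})\ne0$ after the reduction of Lemma~\ref{func}. Then $\xi\ne0$
and $\omega_1(t^\mu)\ne0$. Subtract a multiple of $\omega_1$ to get
$\omega(t^\mu)=0$. Then remove $\omega(t^{\mu+1})$ by
$t\mapsto t+\gamma t^{\mu+1}$, which changes no other value. So
Lemma~\ref{func} applies in every case.

{\em Gluing.} Fix $I$, and let $\mm_C$ be the projection of $\mm$ to $\OO_C$.
The module $\mm_C/I$ is killed by $x$ and lies in the cyclic $K[[x]]$-module
$t^m\OO_C/I$. So it is zero or the one-dimensional socle. In the first case
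$\mm=I\oplus t^m\OO_{C'}$. In the second,
$$\mm=\{(f,f')\in\mm_C\oplus t^m\OO_{C'}:\ \varphi(f)=\varphi'(f')\},$$
where $\varphi$ is a fixed functional with kernel $I$, and $\varphi'$ vanishes
on $t^{2m}\OO_{C'}$. If $\varphi'$ has no extra exponent, changes of the
parameters of $C'$ normalise it. The components of $C'$ have multiplicity at
most $2$, so an extra exponent requires $p=2$. By Lemma~\ref{mult}(e) it is
then unique and the core has multiplicity $(1,1)$, so we may take
$K+I=K[[(t_1,t_2),(0,t_2^{d+1})]]$. Homotheties of $t_1,t_2$ preserve this
ring and rescale $\varphi$ arbitrarily, and Lemma~\ref{func} applies to
$\varphi'$.

{\em The genus.} If some $m_i\ge3$, we have shown that $d\le2$, and that
$d\le1$ for $m=(6)$ and $m=(1,5)$. The bounds follow from $g=e-r+d$ and
Lemma~\ref{mult}(b),(c).
\end{proof}

\part{Multigerms of total multiplicity three and four}

\section{Triple points with at most one transversal component added}

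Let $F=C$ or $F=C\cup\ell$, with $\ell$ smooth and transversal, and define $I$
as in 2.1. Here $C$ has multiplicity $(1,2)$ or $(3)$. Put $\mu=2$ or $\mu=3$
respectively, and assume $p\ne\mu$. By transversality $I$ contains an element
$x$ that is minimal for $C$. Write $x=(s,t^2)$ or $x=t^3$, and put $A=K[[x]]$.
Then $\OO_C=A\oplus E$, where $E=0\oplus K[[t]]$ or $E=At+At^2$, and
$$R_C=A\oplus L,\qquad I=xA\oplus L',\qquad xL\subset L'\subset L\subset E.$$
Here $L$ and $L'$ are {\em lattices}, that is, $A$-submodules of rank two. Let
$\sigma$ be the parameter on $\ell$. Any two surjections
$K[[\sigma]]\to R_C/I$ differ by a change of $\sigma$, so $(L,L')$ determines
the class of $F$. Also $g(F)=\dim t\OO_C/I$.

In this section $\la t^a,t^b\ra$ means $At^a+At^b$. For $p>0$ put
$$\Lambda_1=\la t^4,t^{p+4}\ra\quad(\mu=2),\qquad
\Lambda_1=\la t^{p+6},t^{2p+6}\ra\quad(\mu=3).$$
Put $\Lambda_0=x\Lambda_1$ for odd $p$ and $\Lambda_0=\Lambda_1$ for $p=2$.
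Then $S=A\oplus\Lambda_0$, and
$\Lambda_i\Lambda_i\subset x^2A\oplus x^2\Lambda_i$.

\begin{lemma}\label{inv}
Let $\Lambda=\la t^a,t^{a+p}\ra$ be $\Lambda_0$ or $\Lambda_1$. Let $D$ be
$\Lambda$ or
$$D_v=A\bigl(t^a+(v_0+v_1x)t^{a+p}\bigr)+x^2\Lambda .$$
In the parameters defined by any minimal $x'\in xA\oplus(D\cap\Lambda_0)$, the
ring $A\oplus D$ has the same form, with $(v_0,v_1)$ replaced by
$(\lambda^pv_0,\lambda^{p+\mu}v_1)$ for some $\lambda\ne0$.
\end{lemma}

\begin{proof}
The change is a composition of two. The first is $t\mapsto tw(x)$ with $w$ a
unit. It preserves $A$ and all monomial lattices, and acts on $(v_0,v_1)$ as
stated, because $w^p$ is constant modulo $x^2$.

The second is $t\mapsto\tau=t(1+y/x)^{1/\mu}$ with $y\in D\cap\Lambda_0$. It
sends $x$ to $x+y\in A\oplus D$. So it preserves this ring, provided that
$\tau^j-t^j\in xA\oplus x^2\Lambda$ for all $t^j\in\Lambda$. For $\mu=2$ this
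holds because $\Lambda=t^aK[[t^2,t^p]]$ and $\tau/t\in1+t^4K[[t^2,t^p]]$. For
$\mu=3$ the module $xA\oplus x^2\Lambda$ contains $t^{a+p+4}K[[t]]$. If
$p\ge5$, then $\tau/t=1+O(t^{p+6})$, which suffices. If $p=2$, then
$\tau/t=1+O(t^5)$; this suffices for $j\ge10$, and
$\tau^8-t^8=O(t^{48})$.
\end{proof}

In particular, the inclusions in 2.1 can be tested with any minimal $x\in I$.

\begin{lemma}\label{ns3}
A multigerm satisfying $2.1$ is not simple.
\end{lemma}

\begin{proof}
We use Lemma~\ref{fam}. All the spaces $V$ below are closed under
multiplication.

Let $F=C$. Take $V=xA\oplus D$, where $D$ runs over the lattices of
codimension $2$ in $\Lambda_0$; one of these contains $L$. They are the
lattices $Az+x^2\Lambda_0$ with $z\in\Lambda_0\setminus x\Lambda_0$, together
with $x\Lambda_0$. The latter is the limit for $z=\varepsilon t^a+xt^{a+p}$,
$\varepsilon\to0$. So the family is irreducible, with generic member $D_v$. A
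generic multigerm in $V^n$ has $L\not\subset x\Lambda_0$, hence
$L+x^2\Lambda_0=D_v$. By Lemma~\ref{inv}, $v_0^{p+\mu}/v_1^p$ is an invariant
of it.

Let $F=C\cup\ell$. Then $R$ is generated by $I$ and an element $(\sigma,z)$
with $z\in L$. We take spaces
$$V=(xA\oplus D)+\sigma^2K[[\sigma]]+Kw,\qquad
0\ne w\in K\sigma\oplus D^+/D .$$

For odd $p$, let $D$ have codimension $1$ in $\Lambda_0$, and let
$D^+=x^{-1}D$. This is an irreducible family. Choosing $D\supset L'$ and
$w=(\sigma,z)$ gives $\mm\subset V$. A generic multigerm of the family has
$\ell$ smooth and transversal, $I\subset xA\oplus\Lambda_0$, and
$L+x^2\Lambda_1=D_v$, formed for $\Lambda=\Lambda_1$ with generic $v$.
Lemma~\ref{inv} gives the same invariant.

For $p=2$ and $n\ge3$, let $D\subset D^+\subset\Lambda_0$, each lattice having
codimension $1$ in the next. This family is irreducible too, and we can choose
$D\supset L'$ and $D^+\ni z$. Its generic multigerm has
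$L'+x^2\Lambda_0=D_v$, and we conclude as before. For $p=2$ and $n=2$, the
semigroup of the plane curve $C$ is generated by $3$ and a number $\ge8$. So
$g(C)\ge7$, and $C$ itself satisfies 2.1.
\end{proof}

\begin{lemma}\label{cl3}
Condition $2.1$ is closed in $\Omega$.
\end{lemma}

\begin{proof}
Among multigerms with the given multiplicity and with $\ell$ transversal, we
can locally choose $x\in I$ depending algebraically on $F$. After a finite
covering the same holds for the jets of the parameters defined by $x$. In
these parameters the inclusion in $S$ is a closed condition, as is the bound
on $g$. It remains to show that a limit $F_0\in\Omega$ keeps the multiplicity
and the transversality.

We have $g(F_0)\ge7$. By Lemmas~\ref{cor1} and~\ref{mult}(a), if $F_0$ has a
component of multiplicity $\ge3$, then $\kappa\ge2$ and $e\le4$.

Let $\mu=3$. We must exclude multiplicity $(4)$, and multiplicity $(1,3)$ with
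tangent components. For $p=2$ this follows from Lemma~\ref{mult}(a) and
$[1.2;(1,2)]$. Let $p\ge5$. The number of orders below $14$ attained in $I$ is
$h(13)$, or $h(13,13)-13$ if $\ell$ is present. It is at most $4$ under 2.1,
hence also for $F_0$. If $\kappa=3$, this contradicts Lemma~\ref{one}. If
$\kappa=2$, the ideal of $F_0$ attains five such orders:
$4,8,12,a,a+4$ with $a\in\{5,6,7\}$ in the first case, and
$a,a+3,a+6,2a,2a+3$ with $a\in\{4,5\}$ in the second.

Let $\mu=2$ and $F=C$. Then $h(2,5)\le2$, and we must exclude $m=(1,3)$ and
$m=(2,2)$. In both cases $x$ and $x^2$ span the $(2,5)$-jets, for a minimal
$x$. In the first case $h(1,5)=1$, so $g=5$ by Lemma~\ref{one}. In the second
$h(2,3)=1$, so 1.3 holds.

Let $\mu=2$ and $F=C\cup\ell$, with the parameters ordered as $\sigma,s,t$.
The spaces $V$ in Lemma~\ref{ns3} show that $h(0,1,2)\le1$ and
$h(1,2,4)\le3$. The last component of $F_0$ is double. If $h(1,1,1)=2$, the
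first two are smooth with distinct tangents, and the last is tangent to the
second, as required. If $h(1,1,1)\le1$, then $h(2,2,2)\ge4$
$[1.2;(1,1,1)]$, so $h(1,1,2)\ge2$. Thus some $z\in\mm$ has zero $1$-jet and
order $2$ in $t$. Its square shows that $h(1,2,4)>h(1,2,2)\ge3$, a
contradiction.
\end{proof}

\begin{lemma}\label{fin3}
The multigerms of this section that do not satisfy $2.1$ form a discrete set.
\end{lemma}

\begin{proof}
For a lattice $D$, let $\widehat D=\la t^a,t^b\ra$, $a<b$, be the smallest
monomial lattice containing it. Then $\widehat D/D$ is cyclic, of length $d$
say, and
$$D=Ay+x^d\widehat D,\qquad y=t^a+v(x)t^b,\quad v(0)\ne0 .$$
There are three cases.
\begin{itemize}
\item[(i)] $\widehat{L'}=\widehat L$. Put $D=L'$. Then $L/D$ is zero or the
socle of $\widehat D/D$.
\item[(ii)] $\widehat{L'}=x\widehat L$. Put $D=L$. Then $L'/xD$ is zero or the
socle of $x\widehat D/xD$.
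\item[(iii)] $\widehat{L'}$ lies strictly between $x\widehat L$ and
$\widehat L$. Then $L=\widehat L$, since otherwise
$L'\subset L\cap\widehat{L'}\subset x\widehat L$. It follows that $L'$ is
monomial too.
\end{itemize}
The genus bounds $a,b,d$, so it suffices to normalise $v$ in cases (i) and
(ii). If $p\nmid b-a$, the parameter $tv^{1/(b-a)}$ makes $v=1$. If $d\le1$, a
scaling does so. Assume then that $p\mid b-a$ and $d\ge2$.

Put $a^*=a$ if $\mu=2$ and $a$ is even, and $a^*=2a-b$ otherwise. Then
$\mu\mid a^*$ and $a^*\equiv a\bmod p$. Since $A\oplus D$ is a ring, $D$ has
an element of order $b+a^*$. For $\mu=3$ it is the $E$-component of $y^2$, and
for $\mu=2$ it is the product of $y$ and the odd part of $y$. Hence
$a^*\ge\mu d\ge2\mu$. Since $b-a$ is a positive multiple of $p$, comparison of
exponents gives
$$\widehat D\subset\Lambda_1,\qquad\mbox{and}\qquad
\widehat D\subset x\Lambda_1\ \mbox{ if }a^*\ge3\mu .$$
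So 2.1 holds if $p=2$ or $a^*\ge3\mu$. It also holds for odd $p$ in case (ii),
where $\ell$ is present and $L'\subsetneq x\widehat D\subset\Lambda_0$.

There remains case (i) with $p$ odd, $a^*=2\mu$ and $d=2$. Then $p\nmid a$,
$y\in I$, and we may take $v=v_0+v_1x$. Define $\tau$ by
$\tau^\mu=x+\gamma y$. As $p\mid b-a$,
$$\tau^a+v(\tau^\mu)\tau^b=y\,(1+\gamma y/x)^{a/\mu}+O(t^{b+\mu+1}).$$
If $a^*=2a-b$, the right side is $y+(a\gamma/\mu)t^{b+\mu}+\cdots$. If $\mu=2$
and $a=4$, it is $(1+\gamma x)^2y+2\gamma v_0t^{b+2}+\cdots$. In both cases
the change keeps $v_0$ and shifts $v_1$ by a non-zero multiple of $\gamma$. So
we can reach $v=1$. For the new $x$ we are again in case (i), because (ii)
would imply 2.1 as above.
\end{proof}

\section{Multigerms formed by two double points}

\begin{lemma}\label{two}
Let $p\ne2$. Consider the multigerms $C_1\cup C_2$, where each $C_i$ has total
multiplicity $2$ and a single tangent, and the two tangents differ. They form
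a discrete set.
\end{lemma}

\begin{proof}
We have $R=R_1\times_ZR_2$, where $R_i$ is the ring of $C_i$ and $Z$ is the
ring of the intersection. For any minimal $u_i\in R_i$, completing a square
gives $R_i=K[[u_i,w_i]]/(w_i^2-u_i^{l_i})$ with $l_i\ge3$. The genus bounds
$l_1$ and $l_2$.

If $Z=K$, there is nothing to choose. If $\dim Z=2$, the gluing is given by a
non-zero Zariski tangent vector to each $C_i$. Replacing $u_i$ by
$\lambda^2u_i+\gamma w_i$ multiplies $w_i$ by $\lambda^{l_i}$ modulo the
square of the maximal ideal. So these vectors form at most two orbits for
each $i$.

Let $\dim Z\ge3$. Choose a generic plane projection, with co-ordinates $x,y$,
in which the tangents of $C_1$ and $C_2$ are $y=0$ and $x=0$. It embeds each
$C_i$. So $Z$ is $K[x,y]/(x^2,y^2)$ or its quotient by $xy$. Taking $u_1=x$
and $u_2=y$, we have in $Z$
$$w_1=\alpha_1y(1+\gamma_1x),\qquad w_2=\alpha_2x(1+\gamma_2y),\qquad
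\alpha_i\ne0 .$$
Replace $u_1$ by $x(1+\gamma_2y)$ and $u_2$ by $y(1+\gamma_1x)$. This
multiplies $w_1$ by $(1+\gamma_2y)^{l_1/2}$, which does not change its image
in $Z$; the same goes for $w_2$. The gluing is now $w_1=\alpha_1u_2$,
$w_2=\alpha_2u_1$. Since $l_1l_2\ne4$, scalings make $\alpha_1=\alpha_2=1$.
\end{proof}

\section{Multigerms of total multiplicity four with one tangent}

Let $F\in\Omega$ have $\kappa=2$. Assume that it has multiplicity $(4)$, or
multiplicity $(1,3)$ with tangent components. Put $\mu=4$ or $\mu=3$
respectively; then $p\nmid\mu$. Take $x=t^4$ or $x=(s,t^3)$, and $A=K[[x]]$.
Let $J\subset K[[t]]$ be $\mm$ in the first case and the ideal of the smooth
component in the second, so that $R=A+J$.

The orders of elements of $J$ are called {\em values}, and the other $g$
positive integers {\em gaps}. Each value is the order of a unique
{\em reduced} element of $J$, which is monic and has all its other exponents
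at gaps. If the reduced elements that determine $J$ have only one free
coefficient among them, a scaling makes it $0$ or $1$.

Exactly one value $a$ lies strictly between $\mu$ and $2\mu$. Let $y$ be the
reduced element of order $a$. If $\mu=3$, then $p\ne2$ $[1.2;(1,2)]$. If
$\mu=4$ and $p=3$, then $a=5$ $[1.2;(3)]$.

Let $z\in\mm$ have order $\mu+j$ in $t$, with $j>0$. We call the replacement
of $x$ by $x+\gamma z$ a change of {\em weight} $j$. It multiplies $t$ by
$1+\gamma't^j+\cdots$, with $\gamma'$ arbitrary. In the reduced element of
order $q$ it preserves the coefficients below $t^{q+j}$. If $q+j$ is a gap, it
shifts the coefficient of $t^{q+j}$ by $-q\gamma'$, and so can remove it when
$p\nmid q$.

\subsection{The cases $a=\mu+1$ and $a=2\mu-1$}

For $a=2\mu-1$ the only possible gaps above $a$ are the exponents in
$$y=t^{2\mu-1}+c_1t^{3\mu-3}+c_2t^{3\mu-2}+c_3t^{4\mu-3}+c_4t^{5\mu-3},
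\eqno(3)$$
and there are $\mu+1$ gaps below $a$. If $3\mu-3$ is a value, so is $4\mu-3$.
If $3\mu-2$ or $4\mu-3$ is a value, so is $5\mu-3$.

\begin{lemma}\label{ns4}
A multigerm in $\Omega$ satisfying $2.2$ is not simple.
\end{lemma}

\begin{proof}
Here $p\mid3\mu-2$ and $g\ge\mu+3$. Corank $3$ would give $g=\mu+2$ by
Lemma~\ref{one}. So $\kappa=2$ and $a=2\mu-1$. Moreover $3\mu-3$ is a gap, and
so is at least one of $3\mu-2$, $4\mu-3$. Hence $\mm$ lies in a member of the
irreducible family
$$V=xA+Ay+Kz+t^{4\mu-2}K[[t]],\qquad
z=\theta_0t^{3\mu-2}+\theta_1t^{4\mu-3}\ne0,$$
with $y$ as in (3). The generic $V$ is generated as an algebra by $x,y,z$, and
so by a generic $n$-tuple. Up to scaling, every change of $x$ has weight at
least $\mu-1$. It therefore preserves $c_1$, and it preserves
$\theta_1/\theta_0$ because $p\mid3\mu-2$. Thus
$c_1^{\mu-1}(\theta_0/\theta_1)^{\mu-2}$ is an invariant.
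\end{proof}

\begin{lemma}\label{fin4}
There are finitely many classes with $a=\mu+1$ or $a=2\mu-1$ that do not
satisfy $2.2$.
\end{lemma}

\begin{proof}
Let $a=\mu+1$. Then $R$ is determined by its gaps and by
$$y=t^{\mu+1}+c_1t^{\mu+2}+c_2t^{\mu+3}+c_3t^{2\mu+3}.$$
If $p\nmid\mu+1$, the changes given by $y$ and $y^2$ remove $c_1$ and $c_3$.
Otherwise $\mu=4$ and $p=5$, and a change of weight $j$ alters $t^5$ only in
orders $\ge5+5j$. If $c_1\ne0$, changes of weights $1$ and $5$, acting on
$c_1t^6$, remove $c_2$ and $c_3$. If $c_1=0\ne c_2$, a change of weight $4$
removes $c_3$.

Let $a=2\mu-1$. If $p\mid a$, then $J\supset t^aK[[t]]$ because 1.5 fails.
Assume $p\nmid a$.

If $3\mu-3$ is a value, the only possible gap above $a$ is $3\mu-2$. A change
of weight $\mu-1$ removes $c_2$. At most one coefficient remains, in the
reduced element of order $3\mu-3$.

Suppose $3\mu-3$ is a gap and $3\mu-2$ is a value; then $n\ge3$. If $4\mu-3$
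is a value, only $c_1$ occurs. Otherwise $g=\mu+3$, so $p\nmid3\mu-2$ because
2.2 fails. Let $z=t^{3\mu-2}+\theta t^{4\mu-3}$ be the reduced element. The
change given by $y$ removes $\theta$, and then the change given by $z$ removes
$c_3$.

If both $3\mu-3$ and $3\mu-2$ are gaps, $R$ is determined by its gaps and $y$.
Remove $c_2$ by a change of weight $\mu-1$. The substitution
$t\mapsto t(1+\gamma x)$, followed by division of $y$ by $(1+\gamma x)^a$,
keeps $c_1,c_2$ and adds $(\mu-2)\gamma c_1$ to $c_3$. So we may assume
$c_1c_3=0$. Finally, the change given by $y^2$ removes $c_4$.
\end{proof}

\subsection{The case $\mu=4$, $a=6$}

Here $p\ne2,3$. For any irreducible curve of multiplicity $4$, the number $b$
of 2.3 is the largest odd number with
$R\subset K+t^4K[[t^2]]+t^bK[[t]]$. The ring on the right keeps its form in the
parameter defined by any of its minimal elements. So $b$ is well defined, and
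it is upper semicontinuous among curves of multiplicity $4$.

For $a=6$ all even numbers $\ge4$ are values. Let $c\ge9$ be the least odd
value; the only possible larger gap is $c+2$. We have $y=t^6+\eta$ with $\eta$
odd, and $b=\min(\ord\eta,c)\ge7$. The element $y^2-x^3$ shows that
$b\ge c-6$, with equality for plane curves. Write
$\eta=\eta_0t^b+\eta_1t^{b+2}+\eta_2t^{b+4}+\cdots$.

\begin{lemma}\label{eta}
If $b<c$, changes of positive weight preserve $\eta_0$. If $b\le c-4$, every
such change is a composition of the following three, in this order. (The
statements on $\eta_2$ are for $b=c-6$.)
\begin{itemize}
\item[\rm(i)] $x\mapsto x+\gamma y$. It adds $-(b+6)\gamma\eta_0/4$ to
$\eta_1$.
\item[\rm(ii)] $t\mapsto t(1+\gamma x)$. It keeps $\eta_1$ and adds
$(b-6)\gamma\eta_0$ to $\eta_2$.
\item[\rm(iii)] A change of weight $\ge6$. It keeps $\eta_1$ and $\eta_2$.
\end{itemize}
\end{lemma}

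\begin{proof}
If $b\le c-4$, the only values below $10$ are $4,6,8$, which gives the
decomposition. For (ii), substitute and divide $y$ by $(1+\gamma x)^6$.

In general let $\tau^4=x+z$, and split $z=z_0+z_1$ into its even and odd parts
in $t$. Write $(x+z_0)^{3/2}=P_0(x)+P_1(x)t^6$. Then $P_1=1+O(x)$, and $R$
contains
$$P_0(x)+P_1(x)y=(\tau^4-z_1)^{3/2}+P_1\eta
=\tau^6+P_1\eta-\tfrac32\tau^2z_1+O(z_1^2/\tau^2).$$
Since $z_1=O(t^b)$, this proves the claim on $\eta_0$. In (i) we have
$z_1=\gamma\eta$ and $t=\tau(1-\gamma\tau^2/4+\cdots)$, so $\eta_1$ is shifted
by $-(b/4+3/2)\gamma\eta_0$. In (iii) we have $z_1=O(t^{b+4})$,
$P_1=1+O(x^2)$ and $t=\tau(1+O(\tau^6))$, so nothing changes below the order
$b+6$.
\end{proof}

\begin{lemma}\label{ns5}
A multigerm in $\Omega$ satisfying $2.3$ is not simple.
\end{lemma}

\begin{proof}
If $p\ne13$, then $\beta\ge9$, and $6$ is a value. Indeed, otherwise
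Lemma~\ref{one} gives $h(l)=l-6>k$.

Leave aside the case $p=11$, $n\ge3$. Then $k$ is the number of even integers
in $[4,l]$, so $\mm$ lies in a member of the family
$$V=xA+A(t^6+\eta)+t^{l+1}K[[t]],\qquad
\eta\in Kt^\beta+Kt^{\beta+2}+\dots+Kt^l .$$
For $p=13$ the same is true if we allow any non-zero element of
$Kt^6+Kt^7+Kt^9$ in place of $t^6+\eta$. The generic $V$ has $b=\beta$ and
$c=l+2$, and a generic $n$-tuple generates it modulo $t^{l+1}$.

If $p=5$ or $p\ge13$, then $l=\beta+2$ and $p\mid\beta+6$. By Lemma~\ref{eta}
the pair $(\eta_0,\eta_1)$ is determined up to a scaling of $t$. If $p=7$ or
$11$, then $l=\beta+4$, $p\mid\beta-6$ and $p\nmid\beta+6$. A unique change
(i) makes $\eta_1=0$, and then $(\eta_0,\eta_2)$ is determined up to a scaling
of $t$. In both cases a modulus remains.

For $p=11$, $n\ge3$, take
$$V=xA+A(t^6+\eta)+K(\theta_0t^{11}+\theta_1t^{13})+t^{14}K[[t]],$$
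with $\eta\in Kt^9+Kt^{11}+Kt^{13}$ and $(\theta_0,\theta_1)\ne0$. One of
these contains $\mm$: there is at most one odd value $\le13$, and it is not
$9$, since $13$ would then be a value too. A generic $n$-tuple generates $V$
modulo $t^{14}$. Changes of positive weight preserve $\eta_0$ by
Lemma~\ref{eta}. They preserve $\theta_1/\theta_0$ because their weight is at
least $2$ and $p=11$. Again a modulus remains.
\end{proof}

\begin{lemma}\label{fin5}
The curves with $\mu=4$, $a=6$ that do not satisfy $2.3$ form a discrete set.
\end{lemma}

\begin{proof}
If $c+2$ is a gap, we remove the coefficient of $t^{c+2}$ in $y$ at the very
end, by a change of weight $c-4\ge5$. This does not affect the coefficients
considered below.

If $b\le c-4$, then $R$ is determined by its gaps and $y$. Lemma~\ref{eta}
removes $\eta_1$ if $p\nmid b+6$. For $b=c-6$ it then removes $\eta_2$ if
$p\nmid b-6$. If $b\ge c-2$, there remain the coefficient of $t^{c-2}$ in $y$
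and, when $c+2$ is a gap, the coefficient $\theta$ of the reduced element
$t^c+\theta t^{c+2}$. A change of weight $2$ removes $\theta$ if $p\nmid c$.

So at most one coefficient is left, except in three cases. The table gives the
least possible $b$ and $c$ in each.
$$\begin{array}{l|cccc}
&p=5&p=7&p=11&p\ge13\\ \hline
p\mid b+6,\ b\le c-4&9,13&15,19&27,31&p-6,\,p-2\\
p\mid b-6,\ b=c-6&11,17&13,19&17,23&p+6,\,p+12\\
p\mid c,\ b\ge c-2,\ c+2\mbox{ a gap}&13,15&19,21&9,11&p-2,\,p
\end{array}$$
The last row does not occur for $n=2$. For $p=11$, $n\ge3$, every row gives
$b\ge9$ and $h(13)\le6$. In all other cases we get $b\ge\beta$ and $c\ge l+2$,
so that $h(l)=k$. Thus 2.3 holds in all three cases.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Assertion (A) follows from Lemmas~\ref{ns1}, \ref{ns2}, \ref{ns3}, \ref{ns4}
and~\ref{ns5}.

For 2.1, assertion (B) is Lemma~\ref{cl3}. Conditions 2.2 and 2.3 are closed
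among multigerms of the given multiplicity. A limit in $\Omega$ of larger
multiplicity has $e\ge5$, hence $\kappa\le1$, and so obeys the genus bounds of
Lemma~\ref{cor1}. These contradict 2.2. They also contradict 2.3, where
$g\ge l-k\ge7$ unless $p=13$. For $p=13$ the limit would have $h(9)\le3$,
which is excluded $[1.1;(5)]$.

For (C), let $F$ satisfy no condition of the list. If $\kappa\le1$, use
Lemma~\ref{cor1}. Otherwise Lemma~\ref{mult}(a) applies. If $e=3$, use
Lemma~\ref{one} for degenerate $m$ and Lemma~\ref{fin3} for the other $m$. Let
$e=4$, so that $m$ is non-degenerate. If $\kappa=3$, use Lemma~\ref{one}. If
$F$ has a smooth transversal component, use Lemma~\ref{fin3}.

In the remaining cases $\kappa=2$. For $m=(2,2)$ the tangents differ, by 1.3.
For $m=(1,1,2)$ the three tangents do not all coincide $[1.2;(1,1,1)]$, so the
smooth components are tangent to each other but not to the double one.
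Lemma~\ref{two} covers both cases. For $m=(1,3)$ and $m=(4)$ use
Lemmas~\ref{fin4} and~\ref{fin5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
The conditions depend only on $R$ and on whether $n=2$ or $n\ge3$. So a simple
multigerm fails to be stably simple exactly when $n=2$ and its ring satisfies
2.2, or 2.3 with $p=11$, as stated for $n\ge3$.

In the first case $a=2\mu-1$, by the proof of Lemma~\ref{ns4}. The plane
curves with this property are those of items 1 and 2. They have genus $9$ and
$8$, so they do satisfy 2.2 in $K^3$.

In the second case $a=6$ and $b=c-6$. The condition for $n\ge3$ holds exactly
when $c\ge15$, and the condition for $n=2$ exactly when $c\ge23$.

All these curves have $e=4$, $\kappa=2$ and a single tangent, and $b=7$ in
item~1. Inspection of the list shows that, in the stated characteristic, they
satisfy no condition for $n=2$.
\end{proof}

\begin{thebibliography}{99}
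\bibitem{Arn} V.~I.~Arnold, Simple singularities of curves, Proc. Steklov
Inst. Math. 226 (1999), 20--28.
\bibitem{BG} J.~W.~Bruce, T.~J.~Gaffney, Simple singularities of mappings
${\mathbb C},0\to{\mathbb C}^2,0$, J. London Math. Soc. (2) 26 (1982),
465--474.
\bibitem{GH} C.~G.~Gibson, C.~A.~Hobbs, Simple singularities of space curves,
Math. Proc. Cambridge Philos. Soc. 113 (1993), 297--310.
\bibitem{GK} G.-M.~Greuel, H.~Kr\"oning, Simple singularities in positive
characteristic, Math. Z. 203 (1990), 339--354.
\bibitem{GMP} G.-M.~Greuel, K.~Mehmood, G.~Pfister, Unimodal singularities of
parametrized space curves, arXiv:2611.13377.
\bibitem{JP} N.~Javed, G.~Pfister, Simple singularities of parametrized space
curves in positive characteristic (cited from~\cite{GMP}).
\bibitem{KS} P.~A.~Kolgushkin, R.~R.~Sadykov, Simple singularities of
multigerms of curves, Rev. Mat. Complut. 14 (2001), 311--344.
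\bibitem{MP} K.~Mehmood, G.~Pfister, Simple singularities of parametrized
plane curves in positive characteristic, Comm. Algebra 46 (2018).
\bibitem{Ng} H.~D.~Nguyen, Parametrization simple irreducible plane curve
singularities in arbitrary characteristic, arXiv:1901.02758.
\bibitem{St} J.~Stevens, Simple curve singularities, J. Singul. 12 (2015),
191--206.
\bibitem{Za} O.~Zariski, Le probl\`eme des modules pour les branches planes,
Hermann, Paris, 1986.
\bibitem{Zh} M.~Zhitomirskii, Fully simple singularities of plane and space
curves, Proc. London Math. Soc. (3) 96 (2008), 792--812.
\end{thebibliography}

\end{document}
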